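\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\bb{\mathfrak b}
\def\d{\mathrm d}
\def\e{\mathop{\mathrm e}\nolimits}
\def\Ran{\mathop{\mathsf{Ran}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Time delay and Mayer coefficients in classical\\ $N$-body scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a classical Dashen-Ma-Bernstein formula for every number of particles. For a
gas with finite range forces, in any dimension and with arbitrary bound states, each
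Mayer coefficient is a universal polynomial in the partition functions of the bound
clusters and in absolutely convergent thermal averages of time delays. The $N$-body
time delay carries two counterterms, which are computed in finitely many steps from
the scattering maps of fewer particles.

It follows that interactions with the same scattering data have the same virial
coefficients. We also obtain an $N$-body Levinson theorem and a link with the Calabi
invariant.
\end{abstract}

\section{Introduction}

By the formula of E. Beth and G. Uhlenbeck \cite{BU37}, the second virial coefficient
of a gas is a sum over two-body bound states plus a thermal average of the two-body
time delay. In 1969, R. Dashen, S.-K. Ma and H. Bernstein \cite{DMB69} proposed that
this persists at every order, so that the equation of state of a gas can be written
in terms of its scattering data alone. Their programme was one of the motives for the
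study of time delay, both quantum and classical \cite{Bol81,BO81,NT81,OT76}. The
purpose of this paper is to carry it out, for all orders, in classical mechanics.

For a localised perturbation, the classical theory is well understood. V. Buslaev and
A. Pushnitski \cite{BP10} relate the total time delay to a regularised phase space
volume and to the Calabi invariant of the Poincar\'e scattering map. A. Gournay and R.
Tiedra de Aldecoa \cite{GT12} identify the delay of an orbit, defined by sojourn
times, with a difference $\tau=T-T\circ S$ of arrival times. But the interaction of
$N\ge3$ particles is not localised, since small groups of particles can collide one
after the other at arbitrarily distant places. These rescatterings form a set of
infinite flux on which the delay is not small. In quantum mechanics, they produce the
forward singularities of the connected amplitudes. The case $N=3$ was analysed in
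\cite{BM70,DM70}, formulas for higher coefficients were derived in \cite{OT76} at the
level of rigour of theoretical physics, and the singularities are still being resolved
order by order in perturbation theory \cite{BEG24}. We know of no formula for general
$N$ whose convergence and whose dependence on scattering data alone have been proved.
The obvious candidate, the integral of the connected time delay, is already wrong for
three hard rods (Remark \ref{Rem_rods}).

So, consider identical particles in $\R^d$ with forces of range $r$. The forces may be
attractive, may involve several particles and may depend on the momenta. Let $\bb_N$
be the $N$-th Mayer coefficient at inverse temperature $\beta$, and $S$ the
multichannel scattering map. Our main result (Theorem \ref{Thm_main}) is the identity
\begin{equation}\label{Eq_intro}
\bb_N=\sum_a\gamma(a)\prod_{B\in a}w_{|B|},\qquad
w_k=Z_k+\int_{\Gamma_k^-}\d\lambda\,\e^{-\beta H}\big(\tau+\kappa_-+\kappa_+\circ S\big)
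\quad(k\ge2),
\end{equation}
with $w_1=(2\pi/\beta)^{d/2}$. The sum runs over the partitions of $\{1,\ldots,N\}$,
and the numbers $\gamma(a)$ are explicit integrals independent of the forces. The term
$Z_k$ is the partition function of the $k$-body bound states, $\tau$ is the $k$-body
time delay and $\lambda$ is the incoming flux. The integrand is non-negative and
integrable. The point of the formula is that the domain $\Gamma_k^-$ and the
counterterms $\kappa_\pm$ are obtained by composing finitely many scattering maps of
fewer than $k$ particles (Proposition \ref{Prop_resc}). The forces never have to be
reconstructed, and in general they cannot be (Example \ref{Ex_mom_2}).

The proof rests on the partition of configuration space introduced by G. M. Graf
\cite{Gra90} and brought into classical mechanics by J. Derezi\'nski \cite{Der92} (see
also \cite{DG97,FK19}). We take its weights additive over clusters. Each zone is then
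an exact product of a condition inside each cluster and of an exclusion rule between
the centres of mass. This has two consequences. First, the gas becomes a hard-core
mixture of clusters, as in the theory of physical clusters of T. Hill \cite{Hil55},
but with an exclusion rule that does not see the forces or the internal states.
Second, each cluster is isolated from its formation until it breaks up or merges with
another, so that its history can be read from its scattering map. This links the
Mayer coefficients to scattering data without any limiting procedure. The remaining
step, writing a volume as a flux times a sojourn time, is the standard one
\cite{BP10,NT81}.

To conclude, we state the limits of the result. It is classical, and we do not treat
the quantum formula. It concerns the Mayer series, hence the gas phase. Finally, it
needs forces of finite range. This is also the setting of W. Hunziker's theorem
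\cite{Hun68} on the existence of the multichannel scattering map; for longer range,
the stability of the bound states obstructs the definition of that map.

\section{Classical $N$-body scattering theory}

In this section, we introduce the Hamiltonians and the Mayer coefficients, describe
the partition of configuration space, and construct the scattering maps.

We fix $d\ge1$, $N\ge2$ and $r>0$. A \emph{cluster} is a non-empty set
$C\subset\{1,\ldots,N\}$. For a state $x=(q_i,p_i)_{i\in C}\in\R^{2d|C|}$, we write
$x_B$ for its restriction to $B\subset C$, and $\bar q_B,\bar p_B$ for the means of
the $q_i$ and $p_i$ over $B$. Two clusters $A,B$ are \emph{separated} if $|q_i-q_j|>r$
for all $i\in A$ and $j\in B$. A partition is \emph{proper} if it has at least two
blocks. Every partition is considered to refine itself.

\subsection{Hamiltonians and Mayer coefficients}

Each cluster has a Hamiltonian $H_C:=\sum_{i\in C}|p_i|^2/2+V_C$, with $V_C=0$ if
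$|C|=1$.

\begin{Assumption}[Interactions]\label{Ass}
\begin{enumerate}
\item[]
\item[(i)] The function $V_C:\R^{2d|C|}\to(-\infty,+\infty]$ is continuous, bounded
from below, and smooth where it is finite. It is invariant under a common translation
of the $q_i$ and under a common translation of the $p_i$. The family $(V_C)$ is
invariant under relabelling of the particles.
\item[(ii)] If $C=A\cup B$ with $A$ and $B$ separated, then $V_C=V_A+V_B$.
\item[(iii)] The flow $\varphi^C_t$ of $H_C$ on $M_C:=\{H_C<\infty\}$ is complete.
\end{enumerate}
\end{Assumption}

Assumption \ref{Ass} is in force throughout the paper. We call $B\subset C$
\emph{isolated} if it is separated from $C\setminus B$. As long as this is so, $x_B$
moves under $\varphi^B$, and $\bar q_B$ moves with the constant velocity $\bar p_B$.

The decomposition $\d x=\d\bar q_C\,\d m$ of Lebesgue measure defines a measure $m$ on
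the quotient of $M_C$ by spatial translations. It is preserved by $\varphi^C$. Set
$\mu(a):=(-1)^{|a|-1}(|a|-1)!$ for a partition $a$ with $|a|$ blocks. For $\beta>0$,
the Mayer coefficient is
\begin{equation}\label{Eq_Mayer}
\bb_N:=\int\d m\sum_a\mu(a)\prod_{B\in a}\e^{-\beta H_B},
\end{equation}
where $a$ runs over the partitions of $\{1,\ldots,N\}$. We recall the basic property of
such sums: $\sum_a\mu(a)\prod_{B\in a}F(B)=0$ whenever the underlying set splits into
two non-empty parts over which the set function $F$ factorises. So the integrand of
\eqref{Eq_Mayer} vanishes unless the configuration has diameter at most $Nr$, and the
integral converges absolutely.

The following two examples will accompany us.

\begin{Example}[Pair potentials]\label{Ex_pair_1}
Let $V_C=\sum_{i<j}v(q_i-q_j)$, with $v$ even, continuous with values in
$(-\infty,+\infty]$, smooth where finite, and zero for $|q|>r$. Assumption \ref{Ass}
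holds by conservation of energy. If $v$ is stable, the pressure at small fugacity
$\zeta$ is given by $\beta P=\sum_{N\ge1}\bb_N\zeta^N/N!$, and the virial coefficients
are rational functions of the $\bb_N$ \cite[Ch.~4]{Rue69}.
\end{Example}

\begin{Example}[Momentum-dependent forces]\label{Ex_mom_1}
Let $(H_C)$ satisfy Assumption \ref{Ass}, let $g$ be an even, smooth and compactly
supported function on $\R^{2d}$, and let $\psi_C$ be the time-one flow of
$\sum_{i<j\in C}g(q_i-q_j,p_i-p_j)$. This map preserves $\bar q_C$ and $\bar p_C$, and
changes the positions and the kinetic energy by bounded amounts. So
$H'_C:=H_C\circ\psi_C$ satisfies Assumption \ref{Ass} with a larger value of $r$.
\end{Example}

\subsection{Tight clusters}

Set $\nu_1:=0$ and $\nu_k:=10^kk!\,r^2$ for $k\ge2$. This sequence is increasing and
satisfies
\begin{equation}\label{Eq_nu}
\nu_k>k\,(9\nu_{k-1}+r^2),\quad k\ge2.
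\end{equation}
Let $I_C:=\sum_{i\in C}|q_i-\bar q_C|^2$, and for a partition $a$ of $C$ let
\begin{equation}\label{Eq_G}
G_a:=\sum_{B\in a}\big(|B|\,|\bar q_B-\bar q_C|^2+\nu_{|B|}\big)
=I_C-\sum_{B\in a}\big(I_B-\nu_{|B|}\big),\qquad G_C:=\max_aG_a.
\end{equation}
The trivial partition gives $G_C\ge\nu_{|C|}$. We say that $C$ is \emph{tight} if
$G_C=\nu_{|C|}$, and we denote by $K_C$ the closed set of states where this holds.
Singletons are always tight. A tight cluster satisfies $I_C\le\nu_{|C|}$, so its
diameter is at most $(2\nu_{|C|})^{1/2}$.

If $b$ refines $a$, and $b|B$ is the partition it induces on $B\in a$, then
\eqref{Eq_G} gives
\begin{equation}\label{Eq_add}
G_b-G_a=\sum_{B\in a}\big(G_{b|B}-\nu_{|B|}\big).
\end{equation}
Hence the blocks of a maximiser in \eqref{Eq_G} are tight. Conversely, if the blocks of
$a$ are tight, then $G_b\le G_a$ for every $b$ refining $a$.

\begin{Lemma}[Merging]\label{Lem_merge}
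Let $A$ and $B$ be tight and not separated, with neither contained in the other. Then
$U:=A\cup B$ satisfies $G_a<\nu_{|U|}$ for each proper partition $a$ of $U$. In
particular, $U$ is tight.
\end{Lemma}

\begin{proof}
Let $k:=|U|$. Since $|A|,|B|<k$, the diameter of $U$ is at most
$2(2\nu_{k-1})^{1/2}+r$. Thus $I_U\le k(8\nu_{k-1}+r^2)$. For $a$ proper, we get
$G_a\le I_U+k\nu_{k-1}<\nu_k$ by \eqref{Eq_nu}.
\end{proof}

We call a family $b$ of disjoint clusters \emph{admissible} if each subfamily
$c\subset b$ with $|c|\ge2$, viewed as a partition of its union $U$, satisfies
\begin{equation}\label{Eq_adm}
G_c>\nu_{|U|}.
\end{equation}
This condition involves only the sizes $|B|$ and the centres $\bar q_B$, $B\in b$.

\begin{Lemma}[Zones]\label{Lem_zones}
Let $x$ be a state of $C$.
\begin{enumerate}
\item[(a)] The maximal tight subsets of $C$ form a partition $a(x)$ with pairwise
separated blocks. It is a maximiser in \eqref{Eq_G}, and every maximiser refines it.
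\item[(b)] If $b$ is a partition into tight sets, then $a(x)$ is the coarsest maximiser
of $G_a$ among the partitions $a$ refined by $b$.
\item[(c)] One has $a(x)=b$ if and only if the blocks of $b$ are tight and $b$ is
admissible.
\item[(d)] For $x'$ close to $x$, the partition $a(x')$ refines $a(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Distinct maximal tight sets are separated by Lemma \ref{Lem_merge}, and they cover
$C$. A maximiser $b$ has tight blocks, so it refines $a(x)$. Then $G_b\le G_{a(x)}$ by
\eqref{Eq_add}.

(b) This follows from (a), since $b$ refines $a(x)$.

(c) Suppose that $a(x)=b$, and let $c\subset b$ have union $U$ and $|c|\ge2$. The
maximal tight subsets of $U$ are the members of $c$. So $U$ is not tight, and (a) gives
$G_c=G_U>\nu_{|U|}$. Conversely, if the blocks of $b$ are tight, then $b$ refines
$a(x)$. If a block $U$ of $a(x)$ were the union of some $c\subset b$ with $|c|\ge2$,
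its tightness would give $G_c\le\nu_{|U|}$, contrary to \eqref{Eq_adm}.

(d) Tightness is a closed condition, and there are finitely many clusters.
\end{proof}

We now let the particles move. Below, $x(t):=\varphi^C_t(x)$ with $x\in M_C$.

\begin{Lemma}[Convexity]\label{Lem_conv}
\begin{enumerate}
\item[]
\item[(a)] The function $t\mapsto G_C(x(t))^{1/2}$ is convex. In particular, the times
at which $C$ is tight form a closed interval, possibly empty.
\item[(b)] The map $t\mapsto a(x(t))$ has finitely many discontinuities in each bounded
interval.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $t_0$ and let $a:=a(x(t_0))$. The blocks of $a$ are isolated near $t_0$. There,
$G_a(x(t))$ has the form $|y+tu|^2+\nu$ with $\nu\ge0$, and its square root is convex.
Moreover $G_C\ge G_a$, with equality at $t_0$. A continuous function which is locally
supported from below by a convex function at every point is convex. The times at which
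$C$ is tight form a sublevel set of this function.

(b) We argue by induction on $|C|$, the case $|C|=1$ being trivial. It is enough to
work near a time $t_0$. If $G_b<\nu_{|C|}$ at $t_0$ for all proper $b$, then
$a(x(t))=\{C\}$ near $t_0$. Otherwise, consider the sets which are maximal among the
tight subsets of $C$ other than $C$ itself, at time $t_0$. By Lemma \ref{Lem_merge},
they are pairwise separated. So they form a proper partition $a^*$, whose blocks are
isolated near $t_0$. For $t$ near $t_0$, every tight subset other than $C$ was tight at
$t_0$, and thus lies in a block of $a^*$. Therefore $a(x(t))$ equals $\{C\}$ on the
interval of (a), and $\bigcup_{B\in a^*}a(x_B(t))$ outside it. The induction hypothesis
applies to each $x_B(t)$.
\end{proof}

\subsection{Wave maps and scattering maps}

The set of \emph{bound states} of $C$ is
$$
\B_C:=\big\{x\in M_C\mid x(t)\in K_C\hbox{ for all }t\in\R\big\}.
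$$
The next proof shows that, up to a null set, these are just the states whose diameter
stays bounded. The \emph{channel} attached to a partition $a$ of $C$ is
$$
\A_a:=\Big\{\xi\in\prod_{B\in a}\B_B\;\Big|\;\hbox{the $\bar p_B$, $B\in a$, are
pairwise distinct}\Big\}.
$$
It carries Lebesgue measure, the energy $H:=\sum_{B\in a}H_B$ and the flow
$\varphi^0_t:=\prod_{B\in a}\varphi^B_t$. The space of asymptotic states is the
disjoint union $\A_C:=\bigsqcup_a\A_a$.

Let $\xi\in\A_a$. For $|t|$ large, $a$ is admissible at $\varphi^0_t(\xi)$, so that
$a(\varphi^0_t(\xi))=a$ and the blocks are separated. Hence the wave maps
$$
W_\pm(\xi):=\lim_{t\to\pm\infty}\big(\varphi^C_{-t}\circ\varphi^0_t\big)(\xi)
$$
exist, and the limits are attained at finite times. The maps $W_\pm:\A_C\to M_C$ are
injective, and they are the identity on $\B_C$. They intertwine the flows, commute with
translations, and preserve the energy, $\bar q_C$ and $\bar p_C$. They also preserve the
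measure, because each $\A_a$ is a countable union of Borel sets on which $W_\pm$ is one
of the maps $\varphi^C_{-n}\circ\varphi^0_n$, $n\in\mathbb Z$.

The following theorem is due to Hunziker \cite{Hun68} for potentials. We give a short
proof, in the spirit of \cite{Der92,Gra90}, which covers Assumption \ref{Ass}.

\begin{Theorem}[Asymptotic completeness]\label{Thm_AC}
The sets $M_C\setminus\Ran(W_\pm)$ have measure zero.
\end{Theorem}

\begin{proof}
We treat $W_+$; the argument for $W_-$ is the same with time reversed.

(i) We show that $q_i(t)/t$ converges as $t\to\infty$ on every orbit. Fix a unit vector
$e\in\R^d$ and $s\in\R$. Set $z_i(t):=e\cdot q_i(t)-st$ and
$$
f(t):=\max_{A\subset C}\Big(\sum_{i\in A}z_i(t)+r|A|^2\Big).
$$
Let $A$ be a maximiser at some time, $i\in A$ and $j\notin A$. Comparison with
$A\setminus\{i\}$ and $A\cup\{j\}$ gives $z_i\ge-r(2|A|-1)$ and $z_j\le-r(2|A|+1)$.
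Thus $z_i-z_j\ge2r$, and $A$ is isolated. Its term in the maximum is therefore affine
near that time, with a slope bounded in terms of $s$ and the energy. It follows that
$f$ is convex and Lipschitz, so $f(t)/t$ converges.

Consequently $\sum_i\max\{e\cdot q_i(t)/t-s,0\}$ converges for all $e$ and $s$. The
vector $(e\cdot q_i(t)/t)_{i\in C}$ is thus bounded, and any two of its limit points
are permutations of each other. Its limit set is finite and connected, hence a point.

(ii) Let $\B_B^+$ be the set of states of $B$ for which $G_B$ is bounded in the future.
We show that $\B_B^+\setminus\B_B$ is null. By Lemma \ref{Lem_conv}(a), $G_B$ is
non-increasing along the orbits of $\B_B^+$. So $Y:=\B_B^+\cap\{G_B\le L,\,H_B\le L\}$
is forward invariant for each $L$, and $m(Y)<\infty$. Almost every point of $Y$
therefore belongs to $\bigcap_{n\ge0}\varphi^B_n(Y)$. Along the orbit of such a point
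$x$, the convex function $G_B^{1/2}$ is bounded on $\R$, hence constant. If
$x\notin\B_B$, then $b:=a(x)$ is proper, and $G_b$ has a local maximum at $t=0$. As
$G_b$ has the form $|y+tu|^2+\nu$ near $t=0$, all the blocks of $b$ have the same mean
momentum. This happens only on a null set.

(iii) Given $x\in M_C$, let $a$ be the partition which groups the particles with the
same limit in (i). Its blocks are isolated for $t\ge n$, with $n$ some integer. For
$B\in a$, the function $G_B^{1/2}$ is convex on $[n,\infty)$ and is $o(t)$, so
$x_B(n)\in\B_B^+$. The set of $x$ such that $x_B(n)\in\B_B^+\setminus\B_B$ for some $B$
and some integer $n$ is null by (ii). Outside this set, $x(n)\in\A_a$ and
$x=W_+\big(\varphi^0_{-n}(x(n))\big)$.
\end{proof}

We define \emph{regular} states by induction on $|C|$. A state $x\in M_C$ is regular if
$x\in\Ran(W_-)\cap\Ran(W_+)$, and if $x_B(t)$ is regular whenever $B\subsetneq C$ is
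isolated at time $t$. It suffices to test the last condition at rational $t$. So the
regular states form an invariant set of full measure. On a regular orbit, $a(x(t))$ is
constant near $t=\pm\infty$, and thus has finitely many discontinuities on all of $\R$.
From now on, only regular states and their asymptotes are considered.

The \emph{scattering map} is $S\equiv S_C:=W_+^{-1}\circ W_-$. The \emph{scattering data
of order $k$} consist of the maps $S_C$ with $|C|\le k$, and of the spaces on which they
act. That is, they include the measure spaces $\B_C$, $|C|\le k$, with their flows,
their translations and the functions $H,\bar q_C,\bar p_C$. They do not include the
positions of the particles inside a bound state.

\section{Time delay in $N$-body scattering theory}

In this section, we define the time delay and its counterterms, and we show how to
compute the latter from the scattering data of lower order. We fix a cluster $C$ with
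$k:=|C|\ge2$.

In a channel $\A_a$ with $a$ proper, we take the centres of the blocks as position
observables. Set
$$
y:=\big(|B|^{1/2}(\bar q_B-\bar q_C)\big)_{B\in a},\qquad
u:=\big(|B|^{1/2}(\bar p_B-\bar p_C)\big)_{B\in a}\ne0.
$$
Following \cite{GT12}, we define
$$
T:=\frac{y\cdot u}{|u|^2},\qquad\tau:=T-T\circ S.
$$
One has $T\circ\varphi^0_t=T+t$, so $\tau$ is invariant under $\varphi^0$. Since
$I_C=|y|^2+O(1)$ along a channel orbit, that orbit crosses the sphere $\{I_C=R^2\}$ at
times $-T\pm R/|u|+O(1/R)$. Therefore $\tau$ is the limit, as $R\to\infty$, of the
symmetrised time delay in the balls $\{I_C\le R^2\}$.

Let $\Gamma_k$ be the Poincar\'e section $\{T=0\}$ in the union of the proper channels,
taken modulo translations. The map $(\xi,t)\mapsto\varphi^0_t(\xi)$ identifies
$\Gamma_k\times\R$ with this union. As $m$ is invariant, it takes the form
$\d\lambda\,\d t$. The measure $\lambda$ is the usual flux: relative speed times impact
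parameter area times the Liouville measure of the remaining variables.

For $\xi$ in a proper channel, we introduce the entrance and exit times
$$
\theta_-(\xi):=\inf\big\{t\mid\varphi^C_t(W_-(\xi))\in K_C\big\},\qquad
\theta_+(\xi):=\sup\big\{t\mid\varphi^C_t(W_+(\xi))\in K_C\big\},
$$
with $\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$. Where these times are
finite, we set
$$
\kappa_-:=-\theta_--T,\qquad\kappa_+:=\theta_++T.
$$
The functions $\kappa_\pm$ are invariant under $\varphi^0$. Finally, let
$\Gamma_k^-:=\{\xi\in\Gamma_k\mid\theta_-(\xi)<\infty\}$.

As defined, these objects seem to require the true orbits. To see that they do not, we
describe a state $x$ by its \emph{record}
$$
\Big(a(x);\ \big(W_-^{-1}(x_B)\big)_{B\in a(x)}\Big).
$$
It lists the maximal tight clusters, and the incoming asymptote that each of them would
have if it had always been alone. The record gives the centre and the mean momentum of
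each block. Between two discontinuities of $a(x(t))$, the blocks are isolated, and the
asymptotes in the record simply move under $\varphi^0$. The record of a whole orbit is
thus specified by a finite list.

We say that a quantity is \emph{computable at order $j$} if it is obtained by a
procedure which depends only on $d$, $N$ and $r$, and which stops after finitely many
steps of the following kinds:
\begin{enumerate}
\item[(i)] regrouping the blocks of asymptotic states, or moving them with $\varphi^0$,
all the blocks having at most $j$ particles;
\item[(ii)] applying $S_B$ or $S_B^{-1}$ with $|B|\le j$;
\item[(iii)] solving equations or inequalities of degree at most two in $t$, whose
coefficients are formed from centres and mean momenta.
\end{enumerate}

\begin{Proposition}[Rescattering]\label{Prop_resc}
Let $x(t)$ be a regular orbit of $C$.
\begin{enumerate}
\item[(a)] Let $J$ be a maximal open interval on which $C$ is not tight. Suppose given
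the record at one time of $J$, or the incoming asymptote if $\inf J=-\infty$, or the
outgoing asymptote if $\sup J=+\infty$. Then $J$, the record on $J$, and the asymptote
at each infinite end of $J$ are computable at order $k-1$.
\item[(b)] Suppose given the record at one time. Then the incoming asymptote and the
record at all times are computable at order $k$.
\end{enumerate}
\end{Proposition}

The proof follows the clusters along straight lines and applies a scattering map each
time one of them breaks up. When clusters merge, their union needs a new incoming
asymptote. This is found by running the same procedure for the union alone.

\begin{proof}
We use induction on $k$. Statement (b) is trivial for one particle. Assume it for all
clusters with fewer than $k$ particles.

(i) We first relate asymptotes to records. Let $\xi\in\A_a$ be the incoming asymptote,
with $a$ proper. By solving the inequalities \eqref{Eq_adm}, we find $t_0$ such that $a$
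is admissible at $\varphi^0_t(\xi)$ for all $t\le t_0$. By Lemma \ref{Lem_zones}, the
blocks are separated at these times. So $x(t)=\varphi^0_t(\xi)$ for $t\le t_0$, and the
record is $(a;\varphi^0_t(\xi))$. Conversely, $\xi$ is read from the record at any time
before the first discontinuity of $a(x(t))$. The same holds at $+\infty$. To prove (a),
it therefore suffices to propagate the record from a time $t_0\in J$. We do so forward
in time; the backward argument is identical.

(ii) Let $a:=a(x(t_0))$, which is proper, and consider the decoupled motion
$$
\widetilde x(t):=\big(\varphi^B_{t-t_0}(x_B(t_0))\big)_{B\in a}.
$$
By the induction hypothesis, the record of each $\widetilde x_B(t)$ is computable at
order $k-1$ for all $t$. So we know the partition
$b(t):=\bigcup_{B\in a}a(\widetilde x_B(t))$ of $C$ into tight sets, together with the
centres of its blocks. By Lemma \ref{Lem_zones}(c),
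$$
b(t)\hbox{ is admissible}\iff a(\widetilde x(t))=b(t)\iff a(\widetilde x(t))
\hbox{ refines }a.
$$
By Lemma \ref{Lem_zones}(d), the set of times at which this holds is open, and it
contains $t_0$. Let $t_1\in(t_0,\infty]$ be the first later time at which it fails. As
$b(t)$ changes finitely often, and its centres move uniformly in between, $t_1$ is found
from finitely many quadratic inequalities.

On $[t_0,t_1)$, the blocks of $a$ are separated at $\widetilde x(t)$. Hence
$x(t)=\widetilde x(t)$ there, $C$ is not tight, and the record of $x(t)$ is the union of
the records of the $\widetilde x_B(t)$. If $t_1=\infty$, we are done.

(iii) Suppose that $t_1<\infty$. By continuity, $x(t_1)=\widetilde x(t_1)$. Lemma
\ref{Lem_zones}(b) gives $a':=a(x(t_1))$ in terms of the sizes and centres of the blocks
of $b(t_1)$. If $a'=\{C\}$, then $t_1=\sup J$ and we are done.

Otherwise, choose $t'\in(t_0,t_1)$ such that $b(t)$ is constant on $[t',t_1)$. By Lemma
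\ref{Lem_zones}(d), $a(x(t))$ refines $a'$ for $t$ close to $t_1$, and so on all of
$[t',t_1]$. Thus each $U\in a'$ is isolated on $[t',t_1]$, and the record of $x(t')$
contains the record of $x_U(t')$. Since $|U|<k$, the induction hypothesis yields
$W_-^{-1}(x_U(t'))$. Its image under $\varphi^0_{t_1-t'}$ is $W_-^{-1}(x_U(t_1))$. We
now know the record at time $t_1\in J$, and we return to (ii).

The time $t_1$ is a discontinuity of $a(x(t))$, because this partition refines $a$ just
before $t_1$ but not at $t_1$. A regular orbit has finitely many such discontinuities,
so the procedure stops. This proves (a).

(iv) We prove (b). If the given record has the trivial partition, it contains the
incoming asymptote $\xi$. If not, Lemma \ref{Lem_conv}(a) shows that the interval $J$
containing the given time has an infinite end. Then (a) yields $\xi$ or $S(\xi)$, and in
either case we obtain $\xi$ at order $k$. If $\xi\in\B_C$, the record is
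$(\{C\};\varphi^0_t(\xi))$ at all times. Otherwise, we apply (a) to $\xi$ and to
$S(\xi)$. This gives the interval $[\theta_-(\xi),\theta_+(S(\xi))]$ on which $C$ is
tight, and the record outside it. Inside it, the record is
$(\{C\};\varphi^0_t(\xi))$.
\end{proof}

We can now express the partition function of a tight cluster by scattering data. Set
\begin{equation}\label{Eq_w}
w_k:=\int_{K_C}\d m\,\e^{-\beta H_C},\qquad Z_k:=\int_{\B_C}\d m\,\e^{-\beta H_C}.
\end{equation}
Both are finite, since $V_C$ is bounded from below and tight clusters have bounded
diameter. For a single particle, \eqref{Eq_w} gives $w_1=(2\pi/\beta)^{d/2}$.

\begin{Theorem}[Renormalised time delay]\label{Thm_delay}
Let $2\le k\le N$.
\begin{enumerate}
\item[(a)] The set $\Gamma_k^-$ and the functions $\kappa_\pm$ are computable at order
$k-1$. So is the restriction of $S$ to $\Gamma_k\setminus\Gamma_k^-$.
\item[(b)] The function $\tau+\kappa_-+\kappa_+\circ S$ is non-negative on $\Gamma_k^-$.
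The integral
\begin{equation}\label{Eq_Tk}
\T_k:=\int_{\Gamma_k^-}\d\lambda\,\e^{-\beta H}\big(\tau+\kappa_-+\kappa_+\circ S\big)
\end{equation}
is finite, and $w_k=Z_k+\T_k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The times $\theta_-(\xi)$ and $\theta_+(\xi)$ are the endpoints of the intervals $J$
that Proposition \ref{Prop_resc}(a) computes from an incoming and an outgoing asymptote
$\xi$, respectively. If $\theta_-(\xi)=\infty$, then $J=\R$, and the proposition also
gives $S(\xi)$.

(b) By Lemma \ref{Lem_conv}(a), the orbit of $W_-(\xi)$, $\xi\in\Gamma_k^-$, stays in
$K_C$ for the time
$$
\theta_+(S(\xi))-\theta_-(\xi)=\tau(\xi)+\kappa_-(\xi)+\kappa_+(S(\xi)).
$$
The orbits issued from $\Gamma_k\setminus\Gamma_k^-$ do not meet $K_C$. By Theorem
\ref{Thm_AC}, we can pull back the integral $w_k$ by $W_-$. The trivial channel
contributes $Z_k$. In the proper channels $\d m=\d\lambda\,\d t$, and integration over
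$t$ gives $\T_k$.
\end{proof}

For bounded potentials and suitable dimensions, the bound state term can itself be
recovered from the delay. This is an $N$-body version of the classical Levinson theorem;
see \cite{BO81,NT81} for two bodies.

\begin{Corollary}[Levinson theorem]\label{Cor_Lev}
Suppose that $V_C$ is finite and independent of the momenta, and that $D:=d(k-1)$ is odd.
Then there are unique entire functions $g,h$ such that
$$
\big(\beta/2\pi k\big)^{d/2}\,\T_k=\beta^{-D/2}g(\beta)-h(\beta),\quad\beta>0.
$$
One has $Z_k=(2\pi k/\beta)^{d/2}h(\beta)$, and $h(0)$ is the Liouville volume of the
bound states in the centre of mass frame.
\end{Corollary}

\begin{proof}
Integration over the momenta shows that $\beta^{dk/2}w_k$ is entire. Integration over
$\bar p_C$ gives $Z_k=(2\pi k/\beta)^{d/2}h(\beta)$, where $h$ is the integral of
$\e^{-\beta H_C}$ over the bound states with $\bar q_C=\bar p_C=0$. These states form a
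bounded set. Indeed, their positions are bounded, and at large energy
$\frac\d{\d t}(q\cdot p)=|p|^2-q\cdot\nabla V_C$ would exceed a positive constant along
the whole orbit, which is impossible. So $h$ is entire, and the formula follows from
Theorem \ref{Thm_delay}(b). Uniqueness holds because $D$ is odd.
\end{proof}

\begin{Example}[Pair potentials, continued]\label{Ex_pair_2}
For $k=2$, one has $\Gamma_2^-=\{|y|^2\le\nu_2\}$ and
$\kappa_\pm=(\nu_2-|y|^2)^{1/2}/|u|$ on this set. Moreover $\tau=0$ on the rest of
$\Gamma_2$. Since $S$ preserves the energy and the flux, the two counterterms in
\eqref{Eq_Tk} add up to the value $w_2^0$ of $w_2$ for free particles.

For $k=3$, the time $\theta_-$ is found as follows. Follow the incoming straight lines.
When two particles come within the distance $(2\nu_2)^{1/2}$, replace them by their
centre of mass, and release them at their two-body exit time in the state given by the
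two-body scattering map. A bound pair is never released. Stop at the first time at which
\eqref{Eq_adm} fails with $U=C$.
\end{Example}

\section{Mayer coefficients and Calabi invariant}

In this section, we express $\bb_N$ by the numbers $w_k$, and we deduce the main theorem.

For a family $b$ of disjoint clusters, let $\chi(b)$ be $1$ if $b$ is admissible and $0$
otherwise. For a partition $a=\{B_1,\ldots,B_n\}$, set
$$
\chi^{\rm c}(a):=\sum_\pi\mu(\pi)\prod_{b\in\pi}\chi(b),
$$
where $\pi$ runs over the partitions of the set $a$ into subfamilies. This is a bounded,
translation invariant function of the centres $\bar q_{B_1},\ldots,\bar q_{B_n}$.

Suppose that the centres split into two groups at distance greater than
$(2\nu_N)^{1/2}$. Then \eqref{Eq_adm} holds for every subfamily which meets both groups.
So $\chi$ factorises over the groups, and $\chi^{\rm c}(a)=0$. We can thus define
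\begin{equation}\label{Eq_gamma}
\gamma(a):=\int_{\R^{d(n-1)}}\d\bar q_{B_2}\cdots\d\bar q_{B_n}\,
\chi^{\rm c}(a)\big|_{\bar q_{B_1}=0},
\end{equation}
with $\gamma(a):=1$ if $n=1$. This number depends only on $d$, $r$ and the sizes of the
blocks.

\begin{Theorem}[Dashen-Ma-Bernstein formula]\label{Thm_main}
Under Assumption \ref{Ass}, one has for every $\beta>0$
\begin{equation}\label{Eq_main}
\bb_N=\sum_a\gamma(a)\prod_{B\in a}w_{|B|},
\end{equation}
where $a$ runs over the partitions of $\{1,\ldots,N\}$, $w_1=(2\pi/\beta)^{d/2}$, and
$$
w_k=Z_k+\int_{\Gamma_k^-}\d\lambda\,\e^{-\beta H}\big(\tau+\kappa_-+\kappa_+\circ S\big),
\quad2\le k\le N.
$$
All the integrals converge absolutely, and $\Gamma_k^-$ and $\kappa_\pm$ are computable
from the scattering data of order $k-1$.
\end{Theorem}

In particular, $\bb_N$ is the sum of $Z_N$, of the thermal average $\T_N$ of the
renormalised $N$-body time delay, and of a term fixed by the data of order $N-1$.

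\begin{proof}
Let $f_B$ be equal to $\e^{-\beta H_B}$ on $K_B$ and to $0$ elsewhere. By Lemma
\ref{Lem_zones}(c), each state of a cluster $C$ has exactly one admissible partition into
tight blocks, namely $a(x)$. Its blocks are separated, so $H_C=\sum_{B\in a(x)}H_B$.
Hence
$$
\e^{-\beta H_C}=\sum_{b}\chi(b)\prod_{B\in b}f_B,
$$
where $b$ runs over the partitions of $C$. We insert this in each factor of
\eqref{Eq_Mayer}. To choose a partition $c$ of $\{1,\ldots,N\}$ and a partition of each
of its blocks is the same as to choose a partition $a$ of $\{1,\ldots,N\}$ and a
partition $\pi$ of the set $a$. Under this correspondence $|c|=|\pi|$. Therefore
$$
\sum_c\mu(c)\prod_{C\in c}\e^{-\beta H_C}=\sum_a\chi^{\rm c}(a)\prod_{B\in a}f_B.
$$
In the term indexed by $a$, write $\d x=\prod_{B\in a}\d\bar q_B\,\d m_B$. The factor
$\chi^{\rm c}(a)$ depends only on the centres, while $f_B$ is translation invariant and
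depends only on $x_B$. The integral over $\d m_B$ gives $w_{|B|}$. The integral over the
centres, modulo a common translation, gives $\gamma(a)$. This proves \eqref{Eq_main}, and
the other statements are those of Theorem \ref{Thm_delay}.
\end{proof}

\begin{Example}[Pair potentials, the end]\label{Ex_pair_3}
For free particles, $\bb_N=0$ when $N\ge2$. Subtracting \eqref{Eq_main} for free
particles, and using Example \ref{Ex_pair_2}, we recover the classical Beth-Uhlenbeck
formula
$$
\bb_2=w_2-w_2^0=Z_2+\int_{\Gamma_2}\d\lambda\,\e^{-\beta H}\tau.
$$
At the next order, with $w_3^0$ the free value of $w_3$ and $\omega_d$ the volume of the
unit ball of $\R^d$, we obtain
$$
\bb_3=Z_3+\T_3-w_3^0-3\omega_d\big(\tfrac32(\nu_3-\nu_2)\big)^{d/2}w_1\bb_2.
$$
For a stable potential, Theorem \ref{Thm_main} applied to all $N$ gives the pressure at
small fugacity in terms of scattering data.
\end{Example}

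\begin{Remark}\label{Rem_rods}
One might hope to replace the counterterms by a subtraction of disconnected parts, and to
write $\bb_N=\int\d\lambda\,\e^{-\beta H}\sum_a\mu(a)\tau_a$ in the absence of bound
states. Here $\tau_a$ is the delay when only the forces inside the blocks of $a$ act.
Three hard rods of length $\ell$ on a line, a limiting case of Example \ref{Ex_pair_1},
show that this fails even when the integral converges. Their momenta are only permuted,
and each pair of momenta is exchanged once. So, in the centre of mass frame,
$$
\tau_a=-\frac\ell{|p|^2}\sum_{B\in a}\;\sum_{i<j\in B}|p_i-p_j|.
$$
Thus $\sum_a\mu(a)\tau_a$ vanishes identically, whereas $\bb_3=9\ell^2w_1^3$. This is the
classical counterpart of the singular contributions discussed in \cite{BEG24,DM70}.
\end{Remark}

We say that two systems $(H_C)$ and $(H_C')$ \emph{have the same data of order $k$} if,
for each $|C|\le k$, the spaces $\B_C$ and $\B'_C$ can be identified outside invariant
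null sets. The identifications must preserve the measures, the flows, the translations
and the functions $H,\bar q_C,\bar p_C$, and must give $S_C=S'_C$ almost everywhere. We
use the same $r$ for both systems.

\begin{Corollary}[Phase equivalence]\label{Cor_equiv}
If two systems have the same data of order $N-1$, then they have the same $\Gamma_N^-$ and
$\theta_\pm$, and
\begin{equation}\label{Eq_rel}
\bb_N-\bb_N'=Z_N-Z_N'+\int_{\Gamma_N^-}\d\lambda\,\e^{-\beta H}
\big(\theta_+\circ S-\theta_+\circ S'\big).
\end{equation}
If they have the same data of order $N$, then $\bb_N=\bb_N'$.
\end{Corollary}

\begin{proof}
Add to the inductive definition of a regular state the requirement that its asymptotes
avoid the invariant null sets on which the data differ. The regular states still have
full measure. On their asymptotes, the procedure of Proposition \ref{Prop_resc} performs
the same steps for both systems. So $w_k=w_k'$ for $k<N$, and the $N$-body entrance and
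exit times agree almost everywhere. By \eqref{Eq_main}, $\bb_N-\bb_N'=w_N-w_N'$. The
claims follow from Theorem \ref{Thm_delay}(b), in which the integrand equals
$\theta_+\circ S-\theta_-$.
\end{proof}

\begin{Example}[Momentum-dependent forces, the end]\label{Ex_mom_2}
The maps $\psi_C$ conjugate the flows of $H_C'$ and $H_C$. They preserve $\bar q_C$ and
$\bar p_C$, send states of bounded diameter to such states, and factorise over distant
clusters. So the two systems have the same data of order $N$, for any choice of $g$. This
is the classical form of Ekstein's equivalent Hamiltonians \cite{Eks60}. It shows that
the data do not determine the forces, although they do determine the Mayer coefficients.
\end{Example}

\begin{Remark}[Calabi invariant]\label{Rem_Cal}
Suppose that $V_C=V_C'$ for $|C|<N$, that all these functions and the two $N$-body
interactions are finite, and that $d(N-1)\ge2$. In the centre of mass frame, the two
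$N$-body Hamiltonians $H',H$ then differ by a perturbation of bounded spatial support.
Suppose also that the pair $(H',H)$ satisfies the hypotheses of \cite[Thm.~3.1]{BP10} at
almost every energy $E$: regular energy levels, no trapping and complete wave maps. That
theorem states that the Calabi invariant of the Poincar\'e scattering map $\widetilde S_E$
of the pair is the integral of $\chi_{\{H'\le E\}}-\chi_{\{H\le E\}}$. By \eqref{Eq_Mayer},
both sides of \eqref{Eq_rel} are then equal to
$$
-\Big(\frac{2\pi N}\beta\Big)^{d/2}\beta\int_\R\d E\,\e^{-\beta E}\,
\mathrm{Cal}\big(\widetilde S_E\big).
$$
In this situation, once the interactions of fewer particles are fixed, $\bb_N$ depends on
the $N$-body scattering map through a Calabi invariant. Formula \eqref{Eq_rel} extends
this to systems with trapping, and Theorem \ref{Thm_main} removes the need for a reference
system.
\end{Remark}

\end{document}
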